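\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\is}{\mathrm{is}}

\begin{document}

\begin{center}
{\Large\bf Correlation between the Left and Right Weak Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm

\noindent{A{\scriptsize BSTRACT}.}
The Harris--Kleitman inequality states that two up-sets of a Boolean lattice are positively correlated. Johnson, Leader and Long proved the same statement for the Bruhat order on the symmetric group, and showed that it fails as badly as possible for the weak order. We find a form of the inequality that does hold for the weak order: an up-set of the left weak order and an up-set of the right weak order are always positively correlated. This is true in every Coxeter group and for every Mallows measure. As a consequence, we obtain two inequalities for the linear extensions of an arbitrary pair of posets of the same size, one of which contains Sidorenko's inequality for two-dimensional posets.

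\section{Introduction}

Let $S_n$ be the group of permutations of $[n]=\{1,2,\ldots,n\}$, written as words $w=w(1)w(2)\cdots w(n)$. There are three classical partial orders on $S_n$. In each of them, one goes up by exchanging two entries which appear in increasing order. The Bruhat order allows any such exchange. The right weak order allows it only for entries in adjacent positions, and the left weak order only for entries with consecutive values.

All three orders are defined for any Coxeter system $(W,S)$. We always assume that $S$ is finite. Let $\ell$ be the length function, and for $A\subseteq W$ put
\[A(q)=\sum_{w\in A}q^{\ell(w)}.\]
For every $q>0$ such that $W(q)<\infty$, the Mallows measure on $W$ is
\[\mu_q(A)=\frac{A(q)}{W(q)}.\]
When $W$ is finite, every $q>0$ is allowed, and $\mu_1$ is the uniform measure.

A subset $A$ of a poset is an up-set if $x\in A$ and $x\leq y$ imply $y\in A$. The inequality of Harris \cite{Har} and Kleitman \cite{Kle} asserts that any two up-sets of a Boolean lattice are positively correlated. It was extended to distributive lattices by Fortuin, Kasteleyn and Ginibre \cite{FKG}. Johnson, Leader and Long \cite{JLL} asked whether correlation persists outside this setting, and proved the following analogue for permutations.

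\begin{theo}[\mdseries{Johnson--Leader--Long \cite[Theorems 1 and 3]{JLL}}]\label{strong}
If $A$ and $B$ are up-sets of the Bruhat order on $S_n$, then $\mu_q(A\cap B)\geq \mu_q(A)\mu_q(B)$ for $0<q\leq 1$.
\end{theo}

They also discovered that the weak order behaves in the opposite way.

\begin{theo}[\mdseries{Johnson--Leader--Long \cite[Theorem 2]{JLL}}]\label{weak}
There are up-sets $A$ and $B$ of the right weak order on $S_n$ with $\#A=\#B=\lfloor n!/2\rfloor$ and $\#(A\cap B)=o(n!)$ as $n\to\infty$.
\end{theo}

In \cite{JLL} the identity is placed at the top of the order, which does not affect either statement. The two theorems lead to the following problem.

\begin{prob}\label{PB}
Is there a Harris--Kleitman inequality for the weak order? More precisely, for which pairs of the three orders, and in which Coxeter groups, is every up-set of the first order positively correlated with every up-set of the second?
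\end{prob}

The wording of Problem \ref{PB} is ours, and we have not seen its answer conjectured in print. Theorems \ref{strong} and \ref{weak} deal with pairs of equal orders on $S_n$. As far as we know, the mixed pairs have not been decided in the literature, even for the uniform measure on $S_n$. Our main result treats the pair formed by the two weak orders.

\begin{theo}\label{main}
Let $(W,S)$ be a Coxeter system, and let $q>0$ satisfy $W(q)<\infty$. If $A$ is an up-set of the left weak order and $B$ is an up-set of the right weak order, then
\[\mu_q(A\cap B)\geq \mu_q(A)\,\mu_q(B).\]
\end{theo}

In fact, we prove the inequality for all measures satisfying a local condition of FKG type, see Theorem \ref{general}. An up-set of the Bruhat order is an up-set of both weak orders. So Theorem \ref{main} contains Theorem \ref{strong}, and it yields a complete answer to Problem \ref{PB}.

\begin{coro}\label{pairs}
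Let $W$ be a nonabelian Coxeter group, and let $q>0$ satisfy $W(q)<\infty$. Choose two of the three orders on $W$, possibly equal. Then all up-sets of the first are positively correlated under $\mu_q$ with all up-sets of the second if and only if the two chosen orders are not the same weak order.
\end{coro}

If $W$ is abelian, then the three orders coincide with a Boolean lattice, and Theorem \ref{main} is the Harris--Kleitman inequality itself.

Theorem \ref{main} also contains an inequality of a rather different appearance. A partial order $P$ on $[n]$ is natural if $i<_Pj$ implies $i<j$. For any partial order $P$ on $[n]$, let $\mathcal{L}(P)$ be the set of $w\in S_n$ in which $i$ appears to the left of $j$ whenever $i<_Pj$. Write $e(P)=\#\mathcal{L}(P)$, and let $P^*$ be the dual of $P$.

\begin{theo}\label{ext}
For any two natural partial orders $P$ and $Q$ on $[n]$,
\[
\#\{w\in \mathcal{L}(P^*)\colon w^{-1}\in \mathcal{L}(Q)\}
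\leq \frac{e(P)\,e(Q)}{n!}\leq
\#\{w\in \mathcal{L}(P)\colon w^{-1}\in \mathcal{L}(Q)\}.
\]
\end{theo}

\noindent
{\bf Remark.} A permutation $u\in S_n$ determines two natural partial orders $Q_u$ and $\overline{Q}_u$. A pair $i<j$ is a relation of $Q_u$ if $u(i)<u(j)$, and a relation of $\overline{Q}_u$ otherwise. Sidorenko \cite{Sid} proved that
\begin{equation}\label{Sido}
e(Q_u)\,e(\overline{Q}_u)\geq n!.
\end{equation}
His proof uses network flows. Bollob\'as, Brightwell and Sidorenko \cite{BBS} gave a proof by convex geometry, and observed that \eqref{Sido} can be read as a statement of negative correlation. Gaetz and Gao \cite{GG} proved it by means of a surjection. We refer to Chan and Pak \cite{CP} for a survey. As shown in Subsection \ref{SB51}, inequality \eqref{Sido} follows from the first inequality of Theorem \ref{ext} by exhibiting one element of the set on the left. Thus the inequalities of Harris--Kleitman, Johnson--Leader--Long and Sidorenko are instances of a single statement.

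Here is the plan of the paper. Section \ref{Pre} reviews the facts on Coxeter groups that we need. In Section \ref{SS3}, we introduce nonlinear operators which act along covers of the right weak order, and show that they preserve monotonicity for the left weak order. Theorem \ref{main} and Corollary \ref{pairs} are deduced in Section \ref{SS4}. Section \ref{SS5} contains the proof of Theorem \ref{ext} and some other applications. Two further questions are raised in Section \ref{SS6}.

\section{Preliminaries}\label{Pre}

This section fixes notation and records three simple lemmas. Our reference for Coxeter groups is Bj\"orner and Brenti \cite{BB}.

Let $(W,S)$ be a Coxeter system, and denote the identity of $W$ by $\mathrm{id}$. Recall that $\ell(sw)=\ell(w)\pm1$ and $\ell(ws)=\ell(w)\pm1$ for $w\in W$ and $s\in S$. We call $(w,sw)$ a left cover if $\ell(sw)>\ell(w)$, and we call $(w,ws)$ a right cover if $\ell(ws)>\ell(w)$. The left weak order $\leq_L$ is generated by the left covers, and the right weak order $\leq_R$ by the right covers. The map $w\mapsto w^{-1}$ preserves length and interchanges these two orders. Both kinds of covers are relations of the Bruhat order.

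For $W=S_n$, the generators are $s_i=(i\ i+1)$. The permutation $ws_i$ arises from $w$ by exchanging the entries in positions $i$ and $i+1$, and $s_iw$ by exchanging the values $i$ and $i+1$. Figure \ref{F1} shows the two weak orders on $S_3$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\node (a) at (0,0) {\footnotesize $123$};
\node (b) at (-1,1) {\footnotesize $213$};
\node (c) at (1,1) {\footnotesize $132$};
\node (d) at (-1,2) {\footnotesize $312$};
\node (e) at (1,2) {\footnotesize $231$};
\node (f) at (0,3) {\footnotesize $321$};
\draw (a)--(b)--(d)--(f);
\draw (a)--(c)--(e)--(f);
\node at (0,-0.7) {(a)};
\node (A) at (6,0) {\footnotesize $123$};
\node (B) at (5,1) {\footnotesize $213$};
\node (C) at (7,1) {\footnotesize $132$};
\node (D) at (5,2) {\footnotesize $231$};
\node (E) at (7,2) {\footnotesize $312$};
\node (F) at (6,3) {\footnotesize $321$};
\draw (A)--(B)--(D)--(F);
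\draw (A)--(C)--(E)--(F);
\node at (6,-0.7) {(b)};
\end{tikzpicture}
\end{center}
\vspace{-6mm}
\caption{(a) The left weak order, \ \ (b) the right weak order}\label{F1}
\end{figure}

A function $f\colon W\to\mathbb{R}$ is left-increasing if $x\leq_Ly$ implies $f(x)\leq f(y)$. Right-increasing and right-decreasing functions are defined in the same way. Each of these properties only needs to be checked on covers.

We shall use the exchange property, see \cite[Theorem 1.4.3]{BB}: if $w=t_1t_2\cdots t_k$ is a reduced word and $s\in S$ satisfies $\ell(sw)<\ell(w)$, then $sw$ is obtained from this word by deleting one letter. The following consequence is standard.

\begin{lem}\label{fold}
Let $w\in W$ and $s,t\in S$ satisfy $\ell(sw)=\ell(wt)=\ell(w)+1$. Then either $\ell(swt)=\ell(w)+2$ or $sw=wt$.
\end{lem}

\pf Assume that $\ell(swt)\neq\ell(w)+2$, so that $\ell(swt)<\ell(wt)$. Take a reduced word $w=t_1\cdots t_k$. Then $t_1\cdots t_kt$ is a reduced word of $wt$, and $swt$ is obtained from it by deleting one letter. If this letter were some $t_i$, then $\ell(sw)\leq k-1$, which is false. So the deleted letter is $t$, and $swt=w$.
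\qed

The right and left descent sets of $w$ are
\[D_R(w)=\{t\in S\colon \ell(wt)<\ell(w)\},\ \ \ \ D_L(w)=D_R(w^{-1}).\]
We write $\des(w)=\#D_R(w)$.

\begin{lem}\label{desc}
If $(w,sw)$ is a left cover, then $D_R(w)\subseteq D_R(sw)$ and $\des(sw)\leq\des(w)+1$.
\end{lem}

\pf If $t\in D_R(w)$, then $\ell(swt)\leq\ell(wt)+1=\ell(w)<\ell(sw)$, and hence $t\in D_R(sw)$. If $t\in D_R(sw)\setminus D_R(w)$, then Lemma \ref{fold} gives $t=w^{-1}sw$. So there is at most one such $t$.
\qed

The last lemma is the place where the two weak orders will meet.

\begin{lem}\label{const}
A function $h\colon W\to\mathbb{R}$ which is left-increasing and right-decreasing is constant.
\end{lem}

\pf Let $w\in W$. The suffixes of a reduced word of $w$ show that $\mathrm{id}\leq_Lw$, and its prefixes show that $\mathrm{id}\leq_Rw$. Hence $h(\mathrm{id})\leq h(w)\leq h(\mathrm{id})$.
\qed

For a probability measure $\mu$ on $W$ with $\mu(w)>0$ for all $w$, let $L^2(\mu)$ be the real Hilbert space of square-integrable functions on $W$. For $f,g\in L^2(\mu)$, write
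\[\E[f]=\sum_{w\in W}\mu(w)f(w),\ \ \ \ \Cov(f,g)=\E[fg]-\E[f]\,\E[g].\]
If $W$ is finite, then $L^2(\mu)$ consists of all real functions on $W$.

\section{Leveling operators}\label{SS3}

In this section, $\mu$ is a probability measure on $W$ such that $\mu(w)>0$ for all $w$, and
\begin{equation}\label{square}
\mu(w)\,\mu(swt)\geq\mu(sw)\,\mu(wt)
\end{equation}
for all $w\in W$ and $s,t\in S$ with $\ell(swt)=\ell(w)+2$. The Mallows measures satisfy \eqref{square} with equality. To each generator we attach an operator which makes a left-increasing function flatter, keeps it left-increasing, and does not raise its covariance with any right-increasing function.

\subsection{A partition of $W$ into pairs}

Fix $t\in S$, and let
\[W^t=\{w\in W\colon \ell(wt)>\ell(w)\}.\]
The sets $\{w,wt\}$ with $w\in W^t$ form a partition of $W$. We call them the $t$-blocks. Let us describe how a left cover can be placed with respect to these blocks.

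\begin{prop}\label{place}
Let $(x,sx)$ be a left cover. Then one of the following holds:
\begin{itemize}
\item[(1)] $(x,sx)=(w,wt)$ for some $w\in W^t$;
\item[(2)] there exists $w\in W$ with $\ell(swt)=\ell(w)+2$ such that $(x,sx)$ is either $(w,sw)$ or $(wt,swt)$.
\end{itemize}
In case (2), both $w$ and $sw$ belong to $W^t$, and both $(w,sw)$ and $(wt,swt)$ are left covers.
\end{prop}

\pf If $x\in W^t$, take $w=x$ and apply Lemma \ref{fold}. If $x\notin W^t$, take $w=xt$. Then
\[\ell(swt)=\ell(sx)=\ell(x)+1=\ell(w)+2,\]
so that (2) holds. The final assertion follows because $\ell(swt)=\ell(w)+2$ forces $\ell(sw)=\ell(wt)=\ell(w)+1$.
\qed

For $w\in W^t$, set
\[p_t(w)=\frac{\mu(wt)}{\mu(w)+\mu(wt)},\ \ \ \ \kappa_t(w)=\frac{\mu(w)\,\mu(wt)}{\mu(w)+\mu(wt)}.\]
Given $f\colon W\to\mathbb{R}$, we define a new function $\Pi_tf$ one block at a time. Let $w\in W^t$. If $f(w)<f(wt)$, we replace both values by their weighted mean
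\[(1-p_t(w))f(w)+p_t(w)f(wt).\]
If $f(w)\geq f(wt)$, we leave both values unchanged. We call $\Pi_t$ a leveling operator.

It is convenient to have a formula. Write $z^+=\max\{z,0\}$. For $a,b\in\mathbb{R}$ and $0\leq p\leq1$, let
\begin{align}
F(a,b,p)&=a+p\,(b-a)^+=\max\{a,\,(1-p)a+pb\},\label{FF}\\[5pt]
G(a,b,p)&=b-(1-p)(b-a)^+=\min\{b,\,(1-p)a+pb\}.\label{GGG}
\end{align}
Then, for $w\in W^t$,
\begin{equation}\label{def}
\begin{aligned}
(\Pi_tf)(w)&=F\big(f(w),f(wt),p_t(w)\big),\\[3pt]
(\Pi_tf)(wt)&=G\big(f(w),f(wt),p_t(w)\big).
\end{aligned}
\end{equation}

For example, take the uniform measure on $S_3$. The table below displays a left-increasing function $f$ and the effect of two leveling operators.
\[
\begin{array}{c|cccccc}
w&123&213&132&231&312&321\\ \hline
f&0&8&4&4&8&16\\
\Pi_{s_2}f&2&8&2&4&12&12\\
\Pi_{s_1}\Pi_{s_2}f&5&5&7&8&7&8
\end{array}
\]
The $s_2$-block $\{213,231\}$ is untouched in the first step. One sees from Figure \ref{F1}(a) that all three rows are left-increasing.

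\noindent
{\bf Remark.} The idea of proving correlation inequalities through an order-preserving averaging process goes back to Holley \cite{Hol} and Harris \cite{Har2}. The rule of averaging two values only when they are in a prescribed order is the basic step of isotonic regression \cite{ABERS}. We need this nonlinear rule because averaging over all blocks may raise the covariance. For instance, let $f$ and $g$ be the indicator functions of $\{213,312,321\}$ and $\{231,321\}$ in $S_3$, which are left-increasing and right-increasing, respectively. Under the uniform measure, averaging $f$ over all $s_2$-blocks changes $\E[fg]$ from $1/6$ to $1/4$.

\subsection{Leveling preserves left monotonicity}

The following proposition is the key step.

\begin{prop}\label{keep}
If $f$ is left-increasing, then so is $\Pi_tf$.
\end{prop}

\pf By the first expressions in \eqref{FF} and \eqref{GGG}, the functions $F$ and $G$ are weakly increasing in $p$. By the second expressions, they are weakly increasing in $a$ and in $b$.

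Let $(x,sx)$ be a left cover. We have to show that $(\Pi_tf)(x)\leq(\Pi_tf)(sx)$. There are two cases, according to Proposition \ref{place}.

Case 1. $(x,sx)=(w,wt)$ with $w\in W^t$. As $f$ is left-increasing, we have $f(w)\leq f(wt)$. Hence $\Pi_tf$ takes the same value at $w$ and at $wt$.

Case 2. $(x,sx)$ is $(w,sw)$ or $(wt,swt)$, where $\ell(swt)=\ell(w)+2$. Both pairs are left covers, and so
\[f(w)\leq f(sw),\ \ \ \ f(wt)\leq f(swt).\]
Moreover, \eqref{square} says that $\mu(wt)/\mu(w)\leq\mu(swt)/\mu(sw)$, or equivalently,
\[p_t(w)\leq p_t(sw).\]
Apply \eqref{def} to the blocks $\{w,wt\}$ and $\{sw,swt\}$. Since $F$ and $G$ are weakly increasing in all three arguments, we get
\[(\Pi_tf)(w)\leq(\Pi_tf)(sw),\ \ \ \ (\Pi_tf)(wt)\leq(\Pi_tf)(swt).\]
This covers both possibilities for $(x,sx)$.
\qed

\subsection{Leveling does not raise the covariance}

We next compute the effect of $\Pi_t$ on the mean, on the norm, and on the scalar product with another function. For $w\in W^t$, write
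\[\Delta_tf(w)=f(wt)-f(w).\]

\begin{prop}\label{effect}
Let $f,g\in L^2(\mu)$. Then $\Pi_tf\in L^2(\mu)$, and
\begin{align}
\E[f^2]-\E[(\Pi_tf)^2]&=\sum_{w\in W^t}\kappa_t(w)\,\big((\Delta_tf(w))^+\big)^2,\label{E1}\\[5pt]
\E[fg]-\E[(\Pi_tf)\,g]&=\sum_{w\in W^t}\kappa_t(w)\,(\Delta_tf(w))^+\,\Delta_tg(w).\label{E2}
\end{align}
In particular, $\E[\Pi_tf]=\E[f]$, and $\E[(\Pi_tf)\,g]\leq\E[fg]$ whenever $g$ is right-increasing.
\end{prop}

\pf Fix $w\in W^t$, and abbreviate
\[a=f(w),\ \ \ b=f(wt),\ \ \ p=p_t(w),\ \ \ \kappa=\kappa_t(w),\ \ \ M=\mu(w)+\mu(wt).\]
Note that
\[\kappa=Mp(1-p)=p\,\mu(w)=(1-p)\,\mu(wt).\]
If $a\geq b$, then the block $\{w,wt\}$ contributes zero to both sides of \eqref{E1} and \eqref{E2}. Assume that $a<b$. The contribution of the block to the left side of \eqref{E1} is
\[M\Big((1-p)a^2+pb^2-\big((1-p)a+pb\big)^2\Big)=\kappa\,(b-a)^2.\]
Summing over all blocks shows that $\Pi_tf\in L^2(\mu)$, and proves \eqref{E1}.

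The function $f-\Pi_tf$ equals $-p(b-a)$ at $w$ and $(1-p)(b-a)$ at $wt$. So the contribution of the block to the left side of \eqref{E2} is
\[\kappa\,(b-a)\big(g(wt)-g(w)\big).\]
The series defining that side converge absolutely by the Cauchy--Schwarz inequality, and \eqref{E2} follows.

Taking $g=1$ in \eqref{E2} gives $\E[\Pi_tf]=\E[f]$. If $g$ is right-increasing, then every term on the right side of \eqref{E2} is nonnegative.
\qed

\section{Proof of Theorem \ref{main}}\label{SS4}

We prove a more general statement. Theorem \ref{main} is the case where $\mu=\mu_q$ and $f,g$ are the indicator functions of $A,B$.

\begin{theo}\label{general}
Let $\mu$ be a probability measure on $W$ which is positive everywhere and satisfies \eqref{square}. If $f\in L^2(\mu)$ is left-increasing and $g\in L^2(\mu)$ is right-increasing, then
\[\Cov(f,g)\geq0.\]
\end{theo}

\pf Consider the set
\[\mathcal{C}=\big\{h\in L^2(\mu)\colon \text{$h$ is left-increasing},\ \E[h]=\E[f],\ \E[hg]\leq\E[fg]\big\}.\]
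It is convex and contains $f$. Since $\mu$ is positive everywhere, convergence in $L^2(\mu)$ implies pointwise convergence, and so $\mathcal{C}$ is closed. A nonempty closed convex subset of a Hilbert space has an element of smallest norm. Let $h$ be such an element of $\mathcal{C}$.

Let $t\in S$. By Propositions \ref{keep} and \ref{effect}, the function $\Pi_th$ belongs to $\mathcal{C}$. The choice of $h$ gives $\E[(\Pi_th)^2]\geq\E[h^2]$. All the weights $\kappa_t(w)$ are positive, so \eqref{E1} implies that
\[h(wt)\leq h(w),\ \ \ \ \text{for all $w\in W^t$}.\]
Since this holds for every $t\in S$, the function $h$ is right-decreasing. It is also left-increasing, and hence it is constant by Lemma \ref{const}. The constant must be $\E[f]$. Therefore
\[\E[f]\,\E[g]=\E[hg]\leq\E[fg],\]
which is the desired inequality.
\qed

When $W$ is abelian, \eqref{square} is the local form of the lattice condition of \cite{FKG}. In this case, Theorem \ref{general} is the FKG inequality for positive measures on a Boolean lattice.

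\medskip
\noindent{\it Proof of Corollary \ref{pairs}.}
Assume that the two chosen orders are not the same weak order. Then the up-sets of one of them are up-sets of $\leq_L$, and the up-sets of the other are up-sets of $\leq_R$. So Theorem \ref{main} applies.

For the converse, it suffices to treat the right weak order, since $w\mapsto w^{-1}$ preserves $\mu_q$. We extend the example given for $S_n$ in \cite[Section 1]{JLL}. Choose $s,t\in S$ such that $st$ has order $m$ with $3\leq m\leq\infty$, and let
\[A=\{w\colon s\in D_L(w)\},\ \ \ \ B=\{w\colon t\in D_L(w)\}.\]
By Lemma \ref{desc} applied to inverses, these are up-sets of $\leq_R$. Pairing $w$ with $sw$ shows that $\mu_q(A)=q/(1+q)$, and likewise for $B$.

Let $H$ be the dihedral subgroup generated by $s$ and $t$. By \cite[Proposition 2.4.4]{BB}, each coset $Hw$ has a representative $v$ such that $\ell(uv)=\ell(u)+\ell(v)$ for all $u\in H$. Then $uv\in A\cap B$ if and only if $H$ is finite and $u$ is its longest element. Hence $\mu_q(A\cap B)=0$ when $m=\infty$. When $m$ is finite,
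\[\mu_q(A\cap B)=\frac{q^m}{(1+q)(1+q+\cdots+q^{m-1})}<\frac{q^m}{(1+q)(q^{m-2}+q^{m-1})}=\frac{q^2}{(1+q)^2}.\]
In both cases, $\mu_q(A\cap B)<\mu_q(A)\mu_q(B)$.
\qed

\section{Applications}\label{SS5}

A down-set is the complement of an up-set. Replacing one of two sets by its complement changes the sign of their covariance. So Theorem \ref{main} remains true if both sets are down-sets, and it is reversed if one is an up-set and the other a down-set.

\subsection{Linear extensions}\label{SB51}

\noindent{\it Proof of Theorem \ref{ext}.}
We first check that $\mathcal{L}(P)$ is a down-set of $\leq_R$. Let $w\in\mathcal{L}(P)$ with $w(i)>w(i+1)$. Since $P$ is natural, the relation $w(i)<_Pw(i+1)$ does not hold, and hence $ws_i\in\mathcal{L}(P)$. The same argument shows that $\mathcal{L}(P^*)$ is an up-set of $\leq_R$. Both sets have cardinality $e(P)$.

Applying this to $Q$ and taking inverses, we see that
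\[A=\{w\in S_n\colon w^{-1}\in\mathcal{L}(Q)\}\]
is a down-set of $\leq_L$ of cardinality $e(Q)$. By Theorem \ref{main} with $q=1$, the set $A$ is positively correlated with $\mathcal{L}(P)$ and negatively correlated with $\mathcal{L}(P^*)$. These are the two asserted inequalities.
\qed

To recover \eqref{Sido}, take $Q=Q_u$ and $P=\overline{Q}_{u^{-1}}$. Thus $a<_Pb$ means that $a<b$ and $b$ appears to the left of $a$ in $u$. Then $u\in\mathcal{L}(P^*)$ and $u^{-1}\in\mathcal{L}(Q)$, so the leftmost number in Theorem \ref{ext} is at least $1$. Finally, $i\mapsto u(i)$ is an isomorphism from $\overline{Q}_u$ to $P^*$, and so $e(P)=e(\overline{Q}_u)$.

\noindent
{\bf Remark.} For an element $u$ of any finite Coxeter group, the same reasoning gives
\[\#\{x\colon x\leq_Lu\}\cdot\#\{y\colon u\leq_Ry\}\geq\#W.\]
For Weyl groups, this is the numerical consequence of a surjectivity statement which Gaetz and Gao \cite{GG} proved in type $A$ and conjectured in general; see also their later work \cite{GG2}. We claim no priority for this special case.

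\subsection{Descents and matchings}

As the proof of Corollary \ref{pairs} shows, two descents on the same side may be negatively correlated. This never happens for descents on opposite sides.

\begin{coro}\label{twosided}
Let $\varphi$ and $\psi$ be real functions on the subsets of $S$ which are weakly increasing under inclusion. Then, under every Mallows measure on $W$,
\[\Cov\big(\varphi(D_R(w)),\,\psi(D_L(w))\big)\geq0.\]
\end{coro}

\pf Both functions are bounded. By Lemma \ref{desc}, the first is left-increasing and the second is right-increasing. Apply Theorem \ref{general}.
\qed

For example, the events $\des(w)\geq a$ and $\des(w^{-1})\geq b$ are positively correlated for all $a$ and $b$. In $S_n$, the same is true with the major index in place of the descent number.

Theorem \ref{main} also produces matchings in one weak order from up-sets of the other.

\begin{coro}\label{match}
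Let $W$ be finite, and let $A$ be an up-set of $\leq_L$ with $\#A\geq\#W/2$. Then there is an injection $\phi\colon W\setminus A\to A$ such that $w\leq_R\phi(w)$ for all $w\in W\setminus A$.
\end{coro}

\pf Let $X\subseteq W\setminus A$, and let $B$ be the up-set of $\leq_R$ generated by $X$. By Theorem \ref{main}, we have $\#(A\cap B)\geq\#B/2$. Hence
\[\#(A\cap B)\geq\#(B\setminus A)\geq\#X.\]
The assertion now follows from Hall's marriage theorem.
\qed

\subsection{Dependence on the parameter}

For an increasing function on a Boolean lattice, Russo's formula \cite{Rus} expresses the derivative of the expectation as a sum of influences. For the weak order, it survives as an inequality. We write $\E_q$ for expectation under $\mu_q$.

\begin{coro}\label{russo}
Let $W$ be finite, and let $g$ be right-increasing. Then, for $q>0$,
\[\frac{d}{dq}\,\E_q[g]\geq\frac{1}{(1+q)^2}\sum_{t\in S}\E_q\big[\,|g(wt)-g(w)|\,\big].\]
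\end{coro}

\pf Direct differentiation gives $q\,\frac{d}{dq}\E_q[g]=\Cov(\ell,g)$. By Lemma \ref{desc}, the function $\ell-\des$ is left-increasing. So Theorem \ref{general} yields
\[\Cov(\ell,g)\geq\Cov(\des,g)=\sum_{t\in S}\Cov(\chi_t,g),\]
where $\chi_t$ is the indicator function of $\{w\colon t\in D_R(w)\}$.

On every $t$-block, $\chi_t$ takes the values $0$ and $1$, with weighted mean $q/(1+q)$. Thus $\Pi_t\chi_t$ is the constant $\E_q[\chi_t]$, and \eqref{E2} becomes
\[\Cov(\chi_t,g)=\sum_{w\in W^t}\kappa_t(w)\,\Delta_tg(w)=\frac{q}{(1+q)^2}\,\E_q\big[\,|g(wt)-g(w)|\,\big].\]
Summing over $t$ and dividing by $q$, we obtain the result.
\qed

As an illustration, let $\is(w)$ be the length of a longest increasing subsequence of $w\in S_n$. For fixed $0<q<1$, the central limit theorem of Basu and Bhatnagar \cite{BaB} implies that $\E_q[\is]/n$ converges to a constant $a(q)$ as $n\to\infty$.

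\begin{coro}
The function $a(q)$ is strictly decreasing on $(0,1)$.
\end{coro}

\pf If $w(i)<w(i+1)$, then an increasing subsequence of $ws_i$ contains at most one of the two exchanged entries, and so it is also an increasing subsequence of $w$. Hence $-\is$ is right-increasing.

For $1\leq i<n$, let $E_i$ be the set of permutations which fix $i$ and $i+1$ and map $[i-1]$ to itself. For $w\in E_i$, we have $\is(ws_i)=\is(w)-1$. Write $(q)_m=\prod_{j=1}^m(1-q^j)$ for $0\leq m\leq\infty$. Since $S_m(q)=(q)_m/(1-q)^m$, we get
\[\mu_q(E_i)=(1-q)^2\,\frac{(q)_{i-1}\,(q)_{n-i-1}}{(q)_n}\geq(1-q)^2\,(q)_\infty.\]
Integrate the inequality of Corollary \ref{russo} for $g=-\is$, divide by $n$, and let $n\to\infty$. For $0<q_1<q_2<1$, this gives
\[a(q_1)-a(q_2)\geq\int_{q_1}^{q_2}\Big(\frac{1-q}{1+q}\Big)^2(q)_\infty\,dq>0,\]
as claimed.
\qed

\section{Concluding remarks}\label{SS6}

We close with two questions which our argument does not answer. In both, $W$ is finite.

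\subsection{A coefficientwise inequality}

Let $A$ be an up-set of $\leq_L$ and $B$ an up-set of $\leq_R$. Theorem \ref{main} says that the polynomial
\begin{equation}\label{poly}
W(q)\,(A\cap B)(q)-A(q)\,B(q)
\end{equation}
is nonnegative for all $q>0$. In two cases, it is known to have nonnegative coefficients. If $W$ is abelian, this is an instance of Bj\"orner's $q$-analogue of the FKG inequality \cite{Bjo}. If $W=S_n$, $A$ is the complement of $\{x\colon x\leq_Lu\}$ and $B=\{y\colon u\leq_Ry\}$, this is the $q$-analogue of \eqref{Sido} due to Gaetz and Gao \cite{GG}. Does \eqref{poly} always have nonnegative coefficients?

\subsection{The case of equality}

Let $\mu$, $f$ and $g$ be as in Theorem \ref{general}. Applying that theorem to $\Pi_tf$ and using \eqref{E2}, we find that for each $t\in S$,
\begin{equation}\label{strict}
\Cov(f,g)\geq\sum_{w\in W^t}\kappa_t(w)\,(\Delta_tf(w))^+\,\Delta_tg(w).
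\end{equation}
So the covariance is positive as soon as $f$ and $g$ both increase strictly along a common right cover.

This condition is not necessary. Take the uniform measure on $S_n$, let $f$ be the indicator function of the complement of $\{x\colon x\leq_Lu\}$, and let $g$ be that of $\{y\colon u\leq_Ry\}$. A right cover $(w,wt)$ with $w\leq_Lu$ and $u\leq_Rwt$ must have $w=u$ or $wt=u$, by comparing lengths. Hence the right side of \eqref{strict} vanishes for every $t$. On the other hand, Sidorenko \cite{Sid} showed that \eqref{Sido} is an equality only when $Q_u$ is series-parallel. It would be interesting to describe all the cases of equality in Theorem \ref{main}.

\end{document}
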